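\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Frobenius descent in characteristic two]{Frobenius descent and stratifications of rank two bundles in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60; 14G17, 14F10}
\keywords{Stratified bundle, generalized Verschiebung, theta characteristic, ordinary curve}

\begin{document}
\parskip8pt

\begin{abstract}
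We determine which rank two bundles on a smooth projective curve in characteristic two are Frobenius pull-backs: the only obstruction is a parity. This gives the image of the generalized Verschiebung in every genus. We deduce that, in genus at least two, all stable bundles of rank two and degree zero admit a stratification if and only if the curve is ordinary.\\

\noindent{\sc R\'esum\'e}: Nous caract\'erisons, par une condition de parit\'e, les fibr\'es de rang deux qui descendent par Frobenius sur une courbe projective lisse en caract\'eristique deux. En genre au moins deux, les fibr\'es stables de rang deux et de degr\'e nul sont tous stratifiables si et seulement si la courbe est ordinaire.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$. If $k=\mathbb C$, every stable bundle of degree zero on $X$ carries a flat connection, by a theorem of Weil. If $k$ has characteristic $p>0$, the role of flat bundles is played by stratified bundles, and a bundle admits a stratification exactly when it can be descended indefinitely along the Frobenius map $F$, see \cite{Gieseker}. Does every stable bundle of degree zero admit a stratification? A bundle with stable Frobenius pull-back is itself stable, so it is equivalent to ask whether every stable bundle of degree zero has the form $F^*G$. This is the surjectivity problem for the generalized Verschiebung $G\mapsto F^*G$, a rational map of moduli spaces which can be considered with fixed or with varying determinant.

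The Verschiebung is dominant \cite{MS,Osserman}, but it has base points, so surjectivity does not follow. For rank two and genus two the moduli space with trivial determinant is $\mathbb P^3$, and the map can be studied through explicit equations. In characteristic $2$ these were found by Laszlo and Pauly \cite{LP1,LP2} and, for supersingular curves, by Ducrohet \cite{Ducrohet}. For instance, on an ordinary curve of genus two the map is not surjective if the determinant is fixed, and it is surjective if the determinant varies \cite[\S 6]{LP1}. Surjectivity beyond such cases is among the open questions listed in the introductions of \cite{LP2} and \cite{Ducrohet}.

Here the problem is solved for rank two in characteristic $2$, on all curves of all genera. Let $B=F_*\sO_X/\sO_X$ be the canonical theta characteristic. We prove that a rank two bundle $E$, semistable or not, is the Frobenius pull-back of a bundle with determinant $N$ if and only if
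$$\det E\cong N^2\quad\text{and}\quad h^0(E\otimes N^{-1}\otimes B)\equiv \deg N \pmod 2$$
(Theorem \ref{thm:criterion}). It follows that the Verschiebung with trivial determinant is never surjective (Proposition \ref{prop:fixed}). It also follows that all stable rank two bundles of degree zero admit a stratification if and only if $X$ is ordinary (Theorem \ref{thm:main}). In particular, the analogue of Weil's theorem fails on every non-ordinary curve of genus $g\geq2$ in characteristic $2$, and we give explicit counterexamples. Odd characteristic and higher rank are not treated.

The proof uses no equations for moduli spaces. The descended bundle is obtained by gluing the Clifford algebras of locally defined quadratic forms on $E$. The obstruction to gluing vanishes by Serre duality, and the resulting algebra splits by Tsen's theorem. These two tools were combined earlier by Sugiyama and Yasuda \cite{SY} to produce pseudo-tame functions; following Hoshi \cite{Hoshi}, their result can be read as Frobenius descent for one particular ruled surface over $X$. The parity argument is in the spirit of Mumford \cite{Mumford}. For ordinary curves we also use Raynaud's theta divisors \cite{Raynaud} and the canonical basis of second order theta functions of \cite{LP1}.

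\section{Frobenius pull-backs}\label{sec:prelim}

We first fix the notation and collect some elementary facts about the Frobenius map of a curve.

From now on $k$ is algebraically closed of characteristic $2$, and $X$ is a smooth, connected, projective curve over $k$ with canonical bundle $K$. Its genus $g$ is arbitrary until Section \ref{sec:versch}. Let $F:X\to X$ be the absolute Frobenius map. For a line bundle $L$ we have $F^*L\cong L^2$. As $k$ is perfect, $h^i(F_*E)=h^i(E)$ for every vector bundle $E$.

Let $J$ be the Jacobian of $X$ and let $J_2$ be the finite group of line bundles $\eta$ with $\eta^2\cong\sO_X$. The curve is {\em ordinary} if $J_2$ has order $2^g$, or equivalently if $F$ acts injectively on $H^1(X,\sO_X)$. Since $J(k)$ is divisible, every line bundle of even degree has a square root.

\begin{defn}
A vector bundle $E$ is a {\em Frobenius pull-back} if $E\cong F^*G$ for some vector bundle $G$. It is {\em stratifiable} if there are vector bundles $E_0=E,E_1,E_2,\ldots$ with $F^*E_{n+1}\cong E_n$ for all $n\geq0$.
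\end{defn}

By Cartier's theorem \cite[Thm~5.1]{Katz}, the first condition means that $E$ has a connection with vanishing $p$-curvature. By Katz's theorem \cite[Thm~1.3]{Gieseker}, the second means that the $\sO_X$-module structure of $E$ extends to an action of the sheaf of all differential operators.

The line bundle $B$ is defined by the exact sequence
\begin{equation}\label{eq:B}
0\longrightarrow\sO_X\longrightarrow F_*\sO_X\longrightarrow B\longrightarrow0,
\end{equation}
in which the first map is $f\mapsto f^2$. The following facts are standard, cf.\ \cite[\S4]{Raynaud} and \cite{JRXY}.

\begin{lem}\label{lem:B}
Let $L$ and $M$ be line bundles on $X$.
\begin{enumerate}
\item We have $B^2\cong K$. In particular $\deg B=g-1$.
\item We have $(F_*M)\otimes L\cong F_*(M\otimes L^2)$ and $\det F_*M\cong M\otimes B$.
\item Every invertible subsheaf $S\subset F_*M$ satisfies $2\deg S\leq\deg M$.
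\item We have $h^0(B)=0$ if and only if $X$ is ordinary.
\item If $\eta\in J_2$ is non-trivial, then $h^0(B\otimes\eta)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $t$ is a local coordinate, then $1,t$ is a local basis of $F_*\sO_X$, and the class of $t$ generates $B$. The differential induces a map $B\to F_*K$. Its adjoint $F^*B\to K$ sends this generator to $dt$, hence is an isomorphism.

(2) The first assertion is the projection formula. The second holds for $M=\sO_X$ by \eqref{eq:B}. For a closed point $x$, the quotient of $F_*M$ by $F_*(M(-x))$ has length one and is supported at $x$. So the assertion holds for $M$ if and only if it holds for $M(-x)$, and therefore it holds for all $M$.

(3) By adjunction there is a non-zero map $S^2\cong F^*S\to M$.

(4) The cohomology sequence of \eqref{eq:B} identifies $H^0(X,B)$ with the kernel of $F$ on $H^1(X,\sO_X)$.

(5) Tensor \eqref{eq:B} with $\eta$. The first term has no non-zero section, while the middle term is isomorphic to $F_*\sO_X$ by (2).
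\end{proof}

For a bundle $G$ of rank two we put
$$\Phi(G):=F^*G\otimes(\det G)^{-1}.$$
This bundle has trivial determinant, and $\Phi(G\otimes L)\cong\Phi(G)$ for every line bundle $L$. Let $\mathfrak{sl}(G)\subset\sEnd(G)$ be the kernel of the trace. It is a subbundle of rank three, and it contains the scalars $\sO_X$ because the characteristic is $2$.

\begin{lem}\label{lem:sl}
There is an isomorphism $\mathfrak{sl}(G)/\sO_X\cong\Phi(G)$.
\end{lem}
\begin{proof}
For a local section $\varphi$ of $\mathfrak{sl}(G)$ consider the map $v\mapsto v\wedge\varphi(v)$ from $G$ to $\det G$. It is additive, since
$$v\wedge\varphi(w)+w\wedge\varphi(v)=\Tr(\varphi)\,v\wedge w=0.$$
Replacing $v$ by $fv$ multiplies its value by $f^2$. So it defines a local homomorphism $F^*G\to\det G$, and we obtain an $\sO_X$-linear map
$$\mathfrak{sl}(G)\longrightarrow\sHom(F^*G,\det G).$$
If $\varphi$ has the matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\alpha\end{smallmatrix}\right)$ in a local basis $v_1,v_2$, its image takes the values $\gamma\,v_1\wedge v_2$ and $\beta\,v_1\wedge v_2$ on the corresponding basis of $F^*G$. Hence our map is surjective with kernel $\sO_X$. Its target is isomorphic to $\Phi(G)$, because $(F^*G)^\vee\cong F^*G\otimes(\det G)^{-2}$.
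\end{proof}

\section{The descent criterion}\label{sec:criterion}

The criterion rests on two statements. The bundle $\Phi(G)$ determines the parity of $\deg G$, and every rank two bundle with trivial determinant has the form $\Phi(G)$. We begin with the parity.

\begin{lem}\label{lem:parity}
Let $G$ and $H$ be bundles of rank two with $\det G\otimes\det H\cong K$. Then $h^0(G\otimes H)\equiv\deg G\pmod 2$.
\end{lem}
\begin{proof}
Write $G$ as an extension of line bundles
$$0\longrightarrow L\longrightarrow G\longrightarrow M\longrightarrow0,$$
with class $\epsilon\in H^1(X,L\otimes M^{-1})$. The exterior product on $H$ gives a perfect pairing
$$(L\otimes H)\times(M\otimes H)\longrightarrow L\otimes M\otimes\det H\cong K.$$
So $H^1(X,L\otimes H)$ is dual to $H^0(X,M\otimes H)$, and the connecting map
$$\delta:H^0(X,M\otimes H)\longrightarrow H^1(X,L\otimes H)$$
is a bilinear form on $H^0(X,M\otimes H)$. As $\delta$ is the cup product with $\epsilon$, this form is
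$$(s,t)\longmapsto\epsilon\cup(s\wedge t)\in H^1(X,K)\cong k,$$
where $s\wedge t\in H^0(X,M^2\otimes\det H)$. We have $s\wedge s=0$, because locally $s=m\otimes h$. Thus the form is alternating, and $\delta$ has even rank. Modulo $2$ we get
\begin{align*}
h^0(G\otimes H)&\equiv h^0(L\otimes H)+h^0(M\otimes H)\\
&= h^0(L\otimes H)+h^1(L\otimes H)\\
&\equiv\chi(L\otimes H)=2\deg L+\deg H+2-2g.
\end{align*}
It remains to note that $\deg H=2g-2-\deg G$.
\end{proof}

\begin{prop}\label{prop:parity}
For every bundle $G$ of rank two,
$$h^0(\Phi(G)\otimes B)\equiv\deg G\pmod2.$$
\end{prop}
\begin{proof}
Put $H=F_*(B\otimes(\det G)^{-1})$. The projection formula gives $F_*(\Phi(G)\otimes B)\cong G\otimes H$. By Lemma \ref{lem:B}(1) and (2) we have $\det H\cong K\otimes(\det G)^{-1}$. So Lemma \ref{lem:parity} applies.
\end{proof}

We turn to the existence statement. Let $E$ be a bundle of rank two with a fixed isomorphism $\det E\cong\sO_X$, and let $\langle\ ,\ \rangle$ be the resulting alternating form. A {\em refinement} over an open subset $U\subset X$ is a map of sheaves $q:E|_U\to\sO_U$ such that
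$$q(fe)=f^2q(e),\qquad q(e+e')=q(e)+q(e')+\langle e,e'\rangle$$
for all local sections $f$ of $\sO_X$ and $e,e'$ of $E$. Refinements exist locally: given a basis $e_1,e_2$ with $\langle e_1,e_2\rangle=1$, take
\begin{equation}\label{eq:xy}
q(xe_1+ye_2)=xy.
\end{equation}
The additive maps $r:E\to\sO_X$ with $r(fe)=f^2r(e)$ are the same as the $\sO_X$-linear maps $E\to F_*\sO_X$. Hence the refinements form a torsor under $E^\vee\otimes F_*\sO_X$. Let
$$c(E)\in H^1(X,E^\vee\otimes F_*\sO_X)$$
be its class. Tensoring \eqref{eq:B} with $E^\vee$ we get an exact sequence
\begin{equation}\label{eq:EB}
0\longrightarrow E^\vee\longrightarrow E^\vee\otimes F_*\sO_X\longrightarrow E^\vee\otimes B\longrightarrow0,
\end{equation}
whose first map sends a linear form to its square.

\begin{lem}\label{lem:obstruction}
There exist an open cover $(U_i)$ of $X$, refinements $q_i$ over $U_i$, and a \v Cech cocycle $(\ell_{ij})$ with values in $E^\vee$, such that
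\begin{equation}\label{eq:glue}
q_j=q_i+\ell_{ij}^2\quad\text{on }U_i\cap U_j.
\end{equation}
\end{lem}
\begin{proof}
We claim that the image $\bar c$ of $c(E)$ in $H^1(X,E^\vee\otimes B)$ is zero. Since $B^2\cong K$, this space is dual to $H^0(X,E\otimes B)$. So it suffices to show that $\bar c$ pairs to zero with each non-zero $s\in H^0(X,E\otimes B)$.

Let $L\subset E$ be the saturation of the image of $s:B^{-1}\to E$. Then $s$ is a section of $L\otimes B$, and the pairing with $s$ factors through the restriction map
$$H^1(X,E^\vee\otimes B)\longrightarrow H^1(X,L^\vee\otimes B).$$
The class $c(E)$ can be computed from any family of local refinements. Use those given by \eqref{eq:xy} for local bases in which $e_1$ generates $L$. They all vanish on $L$, and so do their differences. Hence $c(E)$ restricts to zero in $H^1(X,L^\vee\otimes F_*\sO_X)$, and $\bar c$ restricts to zero in $H^1(X,L^\vee\otimes B)$. This proves the claim.

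By \eqref{eq:EB}, the class $c(E)$ therefore comes from $H^1(X,E^\vee)$. Choose a finite affine cover $(U_i)$ and refinements $q'_i$ over $U_i$. Then there are a cocycle $(\ell_{ij})$ with values in $E^\vee$ and sections $r_i$ of $E^\vee\otimes F_*\sO_X$ over $U_i$ such that
$$q'_i+q'_j=\ell_{ij}^2+r_i+r_j.$$
The refinements $q_i=q'_i+r_i$ satisfy \eqref{eq:glue}.
\end{proof}

\begin{prop}\label{prop:existence}
Every bundle $E$ of rank two with trivial determinant is isomorphic to $\Phi(G)$ for some bundle $G$ of rank two.
\end{prop}
\begin{proof}
Take $U_i$, $q_i$ and $\ell_{ij}$ as in Lemma \ref{lem:obstruction}. Let $\sA_i$ be the Clifford algebra of $q_i$, that is, the quotient of the tensor algebra of $E|_{U_i}$ by the relations $e\otimes e=q_i(e)$. If $e_1,e_2$ is a local basis of $E$, then $1,e_1,e_2,e_1e_2$ is a local basis of $\sA_i$. At a closed point, $q_i$ is a binary quadratic form over $k$ with non-degenerate polar form. As $k$ is algebraically closed, it is isomorphic to $xy$, and its Clifford algebra is the matrix algebra $M_2(k)$. So $\sA_i$ is an Azumaya algebra of rank four.

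For a local section $e$ of $E$ over $U_i\cap U_j$, equation \eqref{eq:glue} gives the following identity in $\sA_i$:
$$(e+\ell_{ij}(e))^2=q_i(e)+\ell_{ij}(e)^2=q_j(e).$$
Hence $e\mapsto e+\ell_{ij}(e)$ extends to a homomorphism of algebras $\sA_j\to\sA_i$ over $U_i\cap U_j$. These homomorphisms satisfy the cocycle condition, because the $\ell_{ij}$ do. They glue the $\sA_i$ to an Azumaya algebra $\sA$ on $X$. They also preserve the subbundles $\sO_{U_i}\oplus E|_{U_i}$ and induce the identity on the quotients of these by the scalars. We obtain a subbundle $W\subset\sA$ of rank three with
$$\sO_X\subset W,\qquad W/\sO_X\cong E.$$

By Tsen's theorem the Brauer group of $X$ is zero \cite[\S1]{Brauer}. So $\sA\cong\sEnd(G)$ for a bundle $G$ of rank two. A local section $w=f+e$ of $W$ over an open subset of $U_i$ has the scalar square $f^2+q_i(e)$. Regarding $w$ as an endomorphism of $G$, we find
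$$\Tr(w)^2=\Tr(w^2)=0,$$
and thus $\Tr(w)=0$. So $W\subset\mathfrak{sl}(G)$. Both are subbundles of $\sEnd(G)$ of rank three, hence they are equal. Lemma \ref{lem:sl} now gives $E\cong\Phi(G)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $E$ be a bundle of rank two on $X$, and let $N$ be a line bundle with $N^2\cong\det E$. The following conditions are equivalent.
\begin{enumerate}
\item There is a bundle $G$ with $F^*G\cong E$ and $\det G\cong N$.
\item $h^0(E\otimes N^{-1}\otimes B)\equiv\deg N\pmod2$.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then $E\otimes N^{-1}\cong\Phi(G)$, and (2) follows from Proposition \ref{prop:parity}.

Assume (2). By Proposition \ref{prop:existence} we have $E\otimes N^{-1}\cong\Phi(G')$ for some $G'$. By Proposition \ref{prop:parity}, the line bundle $N\otimes(\det G')^{-1}$ has even degree. Let $L$ be a square root of it and put $G=G'\otimes L$. Then $\det G\cong N$ and
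$$F^*G\cong\Phi(G)\otimes N\cong\Phi(G')\otimes N\cong E.$$
\end{proof}

If $F^*G\cong E$, then $\det G$ is necessarily a square root of $\det E$. So the theorem describes all Frobenius pull-backs of rank two. We record the case of trivial determinant.

\begin{cor}\label{cor:criterion}
A bundle $E$ of rank two with trivial determinant is a Frobenius pull-back if and only if $h^0(E\otimes\eta\otimes B)$ is even for at least one $\eta\in J_2$.\qed
\end{cor}

\section{The image of the Verschiebung}\label{sec:versch}

Assume now that $g\geq2$. We apply the criterion first with fixed determinant and then with varying determinant. Note that if $F^*G$ is stable, or semistable, then so is $G$, since $F^*$ doubles the slopes of $G$ and of its subbundles.

Let $M_X$ be the moduli space of semistable bundles of rank two with trivial determinant. It has dimension $3g-3$. On $k$-points, the Verschiebung $V$ sends $[G]\in M_X$ to $[F^*G]\in M_X$, and it is defined where $F^*G$ is semistable.

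\begin{prop}\label{prop:fixed}
A stable point $[E]\in M_X$ lies in the image of $V$ if and only if $h^0(E\otimes B)$ is even. On every curve $X$, the complement of the image contains a $(3g-4)$-dimensional family of stable bundles.
\end{prop}
\begin{proof}
The first assertion is Theorem \ref{thm:criterion} for $N=\sO_X$. For the second, consider the extensions
$$0\longrightarrow B^{-1}\longrightarrow E_\epsilon\longrightarrow B\longrightarrow0,\qquad \epsilon\in H^1(X,K^{-1})=H^0(X,K^2)^\vee.$$
Call $\epsilon$ non-degenerate if the bilinear form $(s,t)\mapsto\epsilon(st)$ on $H^0(X,K)$ is non-degenerate. This is an open condition. To see that it can be met, choose points $x_1,\ldots,x_g$ at which no non-zero section of $K$ vanishes simultaneously, trivialize the fibers of $K$ at these points, and let $\epsilon$ be the sum of the evaluations. The form is then $\sum_is(x_i)t(x_i)$, which has the identity matrix in a suitable basis.

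Let $\epsilon$ be non-degenerate. The connecting map $H^0(X,K)\to H^1(X,\sO_X)$ for $E_\epsilon\otimes B$ is given by the above form. So it is bijective, and $h^0(E_\epsilon\otimes B)=1$.

Suppose that $S\subset E_\epsilon$ is a line subbundle of degree $\geq0$. It maps non-trivially to $B$, so $S\cong B(-D)$ for an effective divisor $D$ of degree at most $g-1$. The extension splits over $B(-D)$, which means that $\epsilon$ vanishes on $H^0(X,K^2(-D))$. Then the non-zero space $H^0(X,K(-D))$ lies in the kernel of the form, a contradiction. Thus $E_\epsilon$ is stable, and it is not in the image of $V$.

Finally, as $h^0(E_\epsilon\otimes B)=1$, the bundle $E_\epsilon$ determines its subbundle $B^{-1}$, hence it determines $\epsilon$ up to a scalar. So we have found pairwise non-isomorphic bundles, parametrized by a dense open subset of a projective space of dimension $3g-4$.
\end{proof}

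When the determinant is allowed to vary, Corollary \ref{cor:criterion} asks only for one good element of $J_2$. On an ordinary curve there is always one. We use the following theorem of Raynaud \cite[Prop.~1.6.2]{Raynaud}, valid in every characteristic: if $E$ is semistable of rank two and degree zero, then $h^0(E\otimes L)=0$ for a general line bundle $L$ of degree $g-1$. The sections $\theta_\eta$ below form the canonical basis of \cite[\S2]{LP1}.

\begin{lem}\label{lem:ordinary}
Let $X$ be ordinary, and let $E$ be a semistable bundle of rank two with trivial determinant. Then $h^0(E\otimes\eta\otimes B)=0$ for some $\eta\in J_2$.
\end{lem}
\begin{proof}
Fix a Poincar\'e bundle on $X\times J$. To a bundle $R$ on $X$ with $\chi(R)=0$, the determinant of cohomology attaches a line bundle $\sL_R$ on $J$ with a section $\theta_R$. This section vanishes at $\xi\in J(k)$ exactly when $h^0(R\otimes\xi)>0$. The line bundle $\sL_R$ depends only on the class of $R$ in $K_0(X)\cong\mathbb Z\oplus\Pic(X)$, that is, on the rank and the determinant of $R$. The line bundle $\sL_B$ defines the principal polarization of $J$. Hence $\sL:=\sL_B^2$ satisfies $h^0(J,\sL)=2^g$.

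The bundles $E\otimes B$ and $(B\otimes\eta)^{\oplus2}$, for $\eta\in J_2$, all have rank two and determinant $K$. They therefore define sections of $\sL$, which we denote by $\theta$ and $\theta_\eta$ respectively. For $\eta'\in J_2$ we have $\theta_\eta(\eta')\neq0$ if and only if $h^0(B\otimes\eta\otimes\eta')=0$. By Lemma \ref{lem:B}(4) and (5), this happens if and only if $\eta=\eta'$. So the evaluation map
$$H^0(J,\sL)\longrightarrow\bigoplus_{\eta\in J_2}\sL|_\eta$$
is surjective. Both sides have dimension $2^g$, hence it is injective. By Raynaud's theorem $\theta\neq0$. Thus $\theta(\eta)\neq0$ for some $\eta\in J_2$.
\end{proof}

On a non-ordinary curve we can make all the parities odd at once. The reason is that a Frobenius direct image does not change when it is tensored with an element of $J_2$.

\begin{prop}\label{prop:nonordinary}
Assume that $X$ is not ordinary. Then there is a stable bundle $E$ of rank two with trivial determinant such that $h^0(E\otimes\eta\otimes B)$ is odd for every $\eta\in J_2$.
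\end{prop}
\begin{proof}
Put $a=h^0(B)$. By Lemma \ref{lem:B}(4) we have $a\geq1$.

Suppose first that $a$ is odd, and take
$$E=F_*(B^{-1}).$$
By Lemma \ref{lem:B}(2) its determinant is trivial. By Lemma \ref{lem:B}(3) its line subbundles have degree at most $(1-g)/2<0$, so it is stable. For $\eta\in J_2$ we have
$$E\otimes\eta\otimes B\cong F_*(B^{-1}\otimes\eta^2\otimes B^2)\cong F_*B.$$
Hence $h^0(E\otimes\eta\otimes B)=a$.

Suppose now that $a$ is even, so that $a\geq2$. Then $g\geq3$, since a line bundle of degree one on a curve of genus two has at most one independent section. Choose a closed point $x$ with $h^0(B(-x))=a-1$. By Riemann--Roch and Serre duality,
$$h^0(B(x))=1+h^0(B(-x))=a.$$
Put $P=F_*(B^{-1}(x))$, a bundle with determinant $\sO_X(x)$. For a line $\lambda$ in the fiber $P|_x$, let $E_\lambda\subset P$ be the sheaf of sections whose value at $x$ lies in $\lambda$. Its determinant is trivial. By Lemma \ref{lem:B}(3) its line subbundles have degree at most $(2-g)/2<0$, so it is stable.

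Let $\eta\in J_2$. Lemma \ref{lem:B}(2) gives
$$P\otimes\eta\otimes B\cong F_*(B(x)),\qquad P(-x)\otimes\eta\otimes B\cong F_*(B(-x)).$$
So the evaluation map
$$H^0(X,P\otimes\eta\otimes B)\longrightarrow P|_x\otimes(\eta\otimes B)|_x$$
has a source of dimension $a$ and a kernel of dimension $a-1$. Its image is therefore $\lambda_\eta\otimes(\eta\otimes B)|_x$ for a line $\lambda_\eta\subset P|_x$. Choose $\lambda$ different from the finitely many lines $\lambda_\eta$. Then, for every $\eta$, the space $H^0(X,E_\lambda\otimes\eta\otimes B)$ is the kernel of the evaluation map. Its dimension $a-1$ is odd, so $E=E_\lambda$ has the required property.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth, connected, projective curve of genus $g\geq2$ over an algebraically closed field of characteristic $2$. The following conditions are equivalent.
\begin{enumerate}
\item The curve $X$ is ordinary.
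\item Every semistable bundle of rank two and degree zero on $X$ is stratifiable.
\item Every stable bundle of rank two and degree zero on $X$ is stratifiable.
\item Every stable bundle of rank two and degree zero on $X$ is a Frobenius pull-back.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and let $E$ be semistable of rank two and degree zero. Choose a square root $N_0$ of $\det E$. Lemma \ref{lem:ordinary}, applied to $E\otimes N_0^{-1}$, yields $\eta\in J_2$ such that $N=N_0\otimes\eta$ satisfies
$$N^2\cong\det E,\qquad h^0(E\otimes N^{-1}\otimes B)=0=\deg N.$$
By Theorem \ref{thm:criterion} we have $E\cong F^*E_1$ for some bundle $E_1$. This bundle is again semistable of rank two and degree zero. Repeating the argument, we obtain bundles $E_n$ with $F^*E_{n+1}\cong E_n$ for all $n$. This proves (2).

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. If $X$ is not ordinary, the stable bundle of Proposition \ref{prop:nonordinary} is not a Frobenius pull-back, by Corollary \ref{cor:criterion}. So (4) implies (1).
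\end{proof}

\begin{rmk}
If $J_2$ is trivial, for instance if $X$ is supersingular, then by Corollary \ref{cor:criterion} none of the bundles $E_\epsilon$ in the proof of Proposition \ref{prop:fixed} with $\epsilon$ non-degenerate is a Frobenius pull-back. On such a curve, stable bundles without a stratification occur already in codimension one in $M_X$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ducrohet} L.~Ducrohet, {\em The action of the Frobenius map on rank 2 vector bundles over a supersingular genus 2 curve in characteristic 2}, arXiv:math/0504500.

\bibitem{Gieseker} D.~Gieseker, {\em Flat vector bundles and the fundamental group in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2} (1975), 1--31.

\bibitem{Brauer} A.~Grothendieck, {\em Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, Amsterdam, 1968, 88--188.

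\bibitem{Hoshi} Y.~Hoshi, {\em Frobenius-projective structures on curves in positive characteristic}, Publ. Res. Inst. Math. Sci. {\bf 56} (2020), 401--430.

\bibitem{JRXY} K.~Joshi, S.~Ramanan, E.~Z.~Xia and J.-K.~Yu, {\em On vector bundles destabilized by Frobenius pull-back}, Compos. Math. {\bf 142} (2006), 616--630.

\bibitem{Katz} N.~Katz, {\em Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

\bibitem{LP1} Y.~Laszlo and C.~Pauly, {\em The action of the Frobenius map on rank 2 vector bundles in characteristic 2}, J. Algebraic Geom. {\bf 11} (2002), 219--243.

\bibitem{LP2} Y.~Laszlo and C.~Pauly, {\em The Frobenius map, rank 2 vector bundles and Kummer's quartic surface in characteristic 2 and 3}, Adv. Math. {\bf 185} (2004), 246--269.

\bibitem{MS} V.~B.~Mehta and S.~Subramanian, {\em Nef line bundles which are not ample}, Math. Z. {\bf 219} (1995), 235--244.

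\bibitem{Mumford} D.~Mumford, {\em Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

\bibitem{Osserman} B.~Osserman, {\em The generalized Verschiebung map for curves of genus 2}, Math. Ann. {\bf 336} (2006), 963--986.

\bibitem{Raynaud} M.~Raynaud, {\em Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France {\bf 110} (1982), 103--125.

\bibitem{SY} Y.~Sugiyama and S.~Yasuda, {\em Belyi's theorem in characteristic two}, Compos. Math. {\bf 156} (2020), 325--339.

\end{thebibliography}

\end{document}
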